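\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\HSpin}{HSpin}
\DeclareMathOperator{\PGO}{PGO}
\DeclareMathOperator{\MM}{M}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Cliff}{C}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}

\newtheorem{thm}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{lem*}{Lemma}

\begin{document}

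\title{An elementary approach to the rational\\ construction of Lie algebras of type $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We simplify the proof of Petrov's theorem that each Lie algebra of type $E_7$
comes from the $D_6+A_1$-construction after an extension of odd degree. The
bracket is given by one trace identity, and the extension by one root of a
polynomial of degree $63$. The same general position argument yields the
$7A_1$-construction, with no appeal to the structure theory of involutions of
degree $12$.
\end{abstract}

\section{Introduction}

Tits asked in \cite{Tits90} for a general construction of strongly inner groups
of type $E_7$ that would produce anisotropic examples from division algebras of
degree $4$. Petrov \cite{Pe} answered with a construction based on a quaternion
algebra and an algebra of degree $12$ with orthogonal involution. His main
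theorem says that, in characteristic not $2$, it reaches all Lie algebras of
type $E_7$ once a separable extension of odd degree is allowed.

This note gives a simpler proof of that theorem, the construction included; it
occupies Sections~\ref{secData} and~\ref{secMain}. The last two sections reprove
the other two theorems of \cite{Pe} and are not needed for the main one. All
three results are Petrov's.

Earlier constructions start from other subalgebras: $A_7$ in the work of
Freudenthal \cite{Fr53} and of Allison and Faulkner \cite{AF84}, $E_6$ in that of
Brown \cite{Br68}, and $A_3+A_3+A_1$ in \cite{Tits90}. In \cite{Pe} the bracket
is derived from Faulkner's ternary algebras \cite{Fa71} by way of Morita
equivalence, Garibaldi's gifts \cite{Ga01} and Lie triple systems. The odd degree
statement is obtained by comparing Sylow subgroups of Weyl groups and invoking an
argument from \cite{Ga09}. In its recent general form \cite[Lemma~3.1]{GOY}, that
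argument combines two reduction theorems for torsors: one to the normalizer of a
maximal torus, and one to a subgroup of odd index.

We use none of these tools. The bracket is recovered from the invariant bilinear
form, which is a classical device (see \cite{Ad96,Me19}, and \cite{SS18} for a
spinor model of the split $E_7$). To find the extension, we take a general element
$x$ of the given Lie algebra. The characteristic polynomial of $\ad x$ is
$t^7p(t^2)$ with $\deg p=63$, so $p$ has a root $\lambda$ of odd degree, and the
kernel of $(\ad x)^2-\lambda$ generates the required $A_1$. Since $63$ is also
the index of the Weyl group of $D_6+A_1$ in that of $E_7$, the underlying parity
is the same as in \cite{Pe}.

The $7A_1$-construction in \cite{Pe} rests on a decomposition theorem of
Qu\'eguiner-Mathieu and Tignol \cite[Cor.~3.3]{QT14}, reproved in \cite{QT19} by
a descent theorem for unitary involutions. We replace it by a tangent space
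computation. The idea of using a general half-spinor here comes from Garibaldi
and Qu\'eguiner-Mathieu \cite{GQ09}, who build on work of Igusa \cite{Ig70} and
Rost.

\section{Quaternionic data and invariant forms}\label{secData}

Throughout, $F$ is a field of characteristic different from $2$, with separable
closure $F_s$. Let $G=E_7^{ad}$ and $E_7^{sc}$ be the split adjoint and simply
connected groups, and $\fg$ their common Lie algebra. Since $G$ is the
automorphism group of $\fg$ \cite{St61}, the set $\HH^1(F,G)$ classifies Lie
algebras of type $E_7$. Fix a split maximal torus $T\subset G$ with Lie algebra
$\ft$. Roots have squared length $2$, and $\alpha$ is the highest root.

Sorting the roots $\beta$ by the parity of $(\beta,\alpha)$ gives the familiar
$\mathbb Z/2$-grading
\begin{equation}\label{eqSplit}
\fg=\big(\fso(U)\times\fsl_2\big)\oplus\big(F^2\otimes S^+\big).
\end{equation}
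Here $U$ is the split quadratic space of dimension $12$, with half-spin
representations $S^\pm$, and $\fsl_2$ has the roots $\pm\alpha$. The even part is
the Lie algebra of the subgroup $H=(\HSpin_{12}\times\SL_2)/\mu_2$ of $G$. Under
the preimage $\tilde H=(\Spin_{12}\times\SL_2)/\mu_2$ of $H$ in $E_7^{sc}$, the
$56$-dimensional representation splits as $(F^2\otimes U)\oplus S^-$.

The input of the construction is the same as in \cite{Pe}. A \emph{datum}
consists of a central simple algebra with orthogonal involution $(A,\sigma)$ of
degree $12$, a quaternion algebra $Q$, a left $Q$-module $W$ of dimension $64$
over $F$ with a nondegenerate Hermitian form $\phi$, and a surjective
homomorphism of $F$-algebras
$$
\rho\colon\Cliff_0(A,\sigma)\to\End_Q(W)
$$
taking the canonical involution of the Clifford algebra to the involution adjoint
to $\phi$. Thus $\rho$ identifies $\End_Q(W)$ with one of two components of
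$\Cliff_0(A,\sigma)$. Any component Brauer equivalent to $Q$ gives a datum, as its
involution is symplectic; see \cite[\S\S~4,~8]{KMRT}.

Let $\fh=\Skew(A,\sigma)\times\fsl_1(Q)$. It acts on $W$: the first factor through
$\rho$ and its standard Lie embedding in $\Cliff_0(A,\sigma)$ (one half of the
canonical map, \cite[\S~8.C]{KMRT}), the second by multiplication. It also carries
the nondegenerate form
$$
\kappa\big((a,q),(a',q')\big)=\tfrac12\Trd_A(aa')+\Trd_Q(qq').
$$
Extend the bracket of $\fh$ to $\fh\oplus W$ as follows. For $h\in\fh$ and
$u,v\in W$, put $[h,u]=-[u,h]=hu$, and let $[u,v]$ be the element of $\fh$
determined by
\begin{equation}\label{eqBracket}
\kappa(h,[u,v])=\Trd_Q\phi(u,hv)\qquad\text{for all }h\in\fh.
\end{equation}

\begin{prop*}
This bracket makes $\fh\oplus W$ a Lie algebra of type $E_7$, whose Tits algebra
has class $[A]+[Q]$. The Lie algebras so obtained are exactly those whose class
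lies in the image of $\HH^1(F,H)\to\HH^1(F,G)$.
\end{prop*}
\begin{proof}
We first obtain $\fg$ itself. The Killing form of the Chevalley lattice, divided
by $36$, gives an invariant form $B$ on $\fg$. Its determinant in a Chevalley
basis is $\pm2$, so it is nondegenerate. The two summands of \eqref{eqSplit} are
orthogonal. On the first one $B=\kappa$, since both forms are invariant and take
the value $2$ on coroots. Take $A=\End(U)$, $Q=\MM_2(F)$, $W=F^2\otimes S^+$, and
define $\phi$ by
$$
\Trd_Q\big(q\,\phi(u,v)\big)=-B(qu,v)\qquad\text{for all }q\in Q.
$$
Both $\fsl_2$ and $\fso(U)$ act on $W$ by operators that are skew for $B$. The
first fact makes $\phi$ Hermitian. The second makes $\rho$ respect the
involutions, because $\fso(U)$ generates the even Clifford algebra. So we have a
datum, which we call split. For it, \eqref{eqBracket} is the identity
$B(h,[u,v])=-B(u,[h,v])$, which holds in $\fg$. Hence $\fh\oplus W=\fg$.

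Over $F_s$ every datum is isomorphic to the split one. Indeed, $(A,\sigma)$ and
$Q$ become split, and an improper isometry interchanges the two Clifford
components, so we may assume that $\rho$ factors through $\End(S^+)$. Then $W$ is
the simple module over $Q\otimes\End(S^+)$. The form $\phi$ is determined by its
adjoint involution up to a scalar, which a homothety of $W$ removes.

The automorphism group of the split datum over $F_s$ is $H(F_s)$. Indeed, $H$
acts faithfully on it. Any automorphism preserves $\ker\rho$, so it acts on
$(A,\sigma)$ and $Q$ by an element of $\PGO_{12}^+\times\PGL_2$. After
multiplication by an element of $H(F_s)$ it acts trivially on both. It is then a
scalar on $W$ preserving $\phi$, so it equals $\pm1$ and comes from $\SL_2$.

By Galois descent, the data over $F$ are precisely the twists of the split datum
by cocycles with values in $H$. The definition of the bracket commutes with scalar
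extension and with isomorphisms, so $\fh\oplus W$ is the twist of $\fg$ by the same
cocycle. Finally, the kernel $\mu_2$ of $\tilde H\to H$ acts by its nontrivial
character on $F^2\otimes U$. Hence the Tits class is the class of the twist of
$\End(F^2\otimes U)$, which is $Q\otimes A$.
\end{proof}

The algebras built in \cite[\S~3]{Pe} are also the twists of $\fg$ by cocycles
with values in $H$, so the two constructions have the same output.

\section{$D_6+A_1$-construction}\label{secMain}

For a representation $X$ of an algebraic group $R$ and a cocycle $c$ with values
in $R(F_s)$, the twisted space
$$
{}_cX=\{x\in X\otimes F_s\mid c_\gamma(\gamma x)=x\text{ for all }
\gamma\in\Gal(F_s/F)\}
$$
is an $F$-form of $X\otimes F_s$. We need a standard general position argument
(compare \cite[\S~9]{Ga09} and \cite{LM17}). For the adjoint representation it is
the classical way to find a Cartan subalgebra.

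\begin{lem*}
Let $F$ be infinite and $R$ smooth, and let $Y^\circ$ be an open subvariety of a
subspace $Y\subset X$. Suppose that $\Lie(R)y_0+Y=X$ over $F_s$ for some
$y_0\in Y^\circ(F_s)$. Then each class in $\HH^1(F,R)$ contains a cocycle $c$ such
that ${}_cX$ meets $Y^\circ(F_s)$.
\end{lem*}
\begin{proof}
The action map $R\times Y^\circ\to X$ is smooth at $(1,y_0)$. Smooth maps are
open, and their nonempty fibers over $F_s$ have $F_s$-points. So
$R(F_s)\,Y^\circ(F_s)$ contains a nonempty open subset of $X\otimes F_s$. For any
cocycle $c$ the set ${}_cX$ is Zariski dense, so it contains some $gy$ with
$g\in R(F_s)$ and $y\in Y^\circ(F_s)$. Replace $c_\gamma$ by
$g^{-1}c_\gamma\gamma(g)$.
\end{proof}

\begin{thm}\label{thmMain}
For every $\xi\in\HH^1(F,E_7^{ad})$ there is a separable extension $E/F$ of odd
degree at most $63$ such that $\xi_E$ comes from $\HH^1(E,H)$. Equivalently, every
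Lie algebra of type $E_7$ is given by a datum over such an extension.
\end{thm}
\begin{proof}
If $F$ is finite, $\xi$ is trivial by Lang's theorem. Assume that $F$ is infinite.

Let $\ft^\circ\subset\ft$ be the open set where the $126$ roots take pairwise
distinct values. It is nonempty even in characteristic $\ell\ge3$: a difference of
roots has squared length at most $8$, whereas $\ell$ times a nonzero vector of the
root lattice has squared length at least $18$. For $x\in\ft^\circ$ we have
$\beta(x)\ne-\beta(x)$, so no root vanishes at $x$, and $[\fg,x]+\ft=\fg$. By the
Lemma, $\xi$ is represented by a cocycle $c$ such that $L={}_c\fg$ contains an
element $x\in\ft^\circ(F_s)$.

The $F$-linear operator $\ad x$ on $L$ has characteristic polynomial $t^7p(t^2)$,
where
$$
p(t)=\prod_{\beta>0}\big(t-\beta(x)^2\big).
$$
Thus $p$ lies in $F[t]$. Its degree is $63$, so it has an irreducible factor of odd
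degree. Let $\lambda=\beta(x)^2\in F_s$ be a root of that factor, and put
$E=F(\lambda)$. The Weyl group is transitive on the roots, so after conjugating $c$
and $x$ we may assume $\beta=\alpha$. In $\fg\otimes F_s$ consider the plane
$$
P=\ker\big((\ad x)^2-\lambda\big)=\fg_\alpha\oplus\fg_{-\alpha}.
$$
Let $\gamma\in\Gal(F_s/E)$. The first description shows that $P$ is stable under
$c_\gamma\circ\gamma$, and the second that it is stable under $\gamma$. Hence
$c_\gamma P=P$.

It remains to see that any $g\in G(F_s)$ with $gP=P$ lies in $H$. The only lines in
$P$ that are isotropic for $B$ are $\fg_\alpha$ and $\fg_{-\alpha}$, so $g$ permutes
them. An element of the factor $\SL_2$ of $H$ interchanges them, so we may assume
that $g$ preserves both. The stabilizers of the highest and lowest root lines are
opposite parabolic subgroups. Their intersection is generated by $T$ and the root
subgroups for the roots orthogonal to $\alpha$, and so is contained in $H$.

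The second assertion now follows from the Proposition.
\end{proof}

In the language of \cite{Pe}, the map $\HH^1(F,H)\to\HH^1(F,E_7^{ad})$ is
\emph{surjective at $2$}. The proof also shows where the datum sits in
$L\otimes E$. The kernel of $(\ad x)^2-\lambda$ generates $\fsl_1(Q)$, its
centralizer is $\Skew(A,\sigma)$, and $W$ is the orthogonal complement of these two
subalgebras.

\section{$7A_1$-construction}

Write $U=M\oplus M^*$ with $M$, $M^*$ totally isotropic and
$S^-=\Lambda^{\rm even}M$. Choose dual bases $e_1,\dots,e_6$ and $f_1,\dots,f_6$,
and put
$$
U_k=\langle e_{2k-1},e_{2k},f_{2k-1},f_{2k}\rangle,\qquad k=1,2,3.
$$
The three groups $\Spin(U_k)$ and the factor $\SL_2$ generate the subgroup
$H'\subset\tilde H$ of type $7A_1$.

\begin{thm}
The map $\HH^1(F,H')\to\HH^1(F,\tilde H)$ is onto. Consequently, every class in
$\HH^1(F,E_7^{sc})$ comes from $H'$ over a separable extension of odd degree.
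\end{thm}
\begin{proof}
Since $E_7^{sc}(F_s)\to G(F_s)$ is onto, Theorem~\ref{thmMain} shows that a class in
$\HH^1(F,E_7^{sc})$ comes from $\tilde H$ over such an extension. So only the first
assertion needs proof, and by Lang's theorem we may take $F$ infinite.

Let $\delta=e_1\wedge\dots\wedge e_6$ and $s=1+\delta\in S^-$. The three summands
of $\fso(U)=\Lambda^2M\oplus\Lambda^2M^*\oplus\fgl(M)$ act on $s$ by
$$
\Lambda^2M\cdot s=\Lambda^2M,\qquad\Lambda^2M^*\cdot s=\Lambda^4M,\qquad
as=\tfrac12\tr_M(a)(\delta-1).
$$
In particular $\fso(U)s+Fs=S^-$. The invariant alternating form $\omega$ on $S^-$
pairs $\Lambda^iM$ with $\Lambda^{6-i}M$; normalize it by $\omega(\delta,1)=1$. Let
$z\in\fso(U)$ be $1$ on $M$ and $-1$ on $M^*$. The same formulas give
\begin{equation}\label{eqMoment}
\omega(as,s)=\tfrac12\tr_U(az)\qquad\text{for all }a\in\fso(U).
\end{equation}

We apply the Lemma to $R=\tilde H$ and
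\begin{align*}
X&=S^-\oplus(F^2\otimes U)\oplus(F^2\otimes U)=S^-\oplus U^4,\\
Y&=Fs\oplus U_1\oplus U_1\oplus(U_1+U_2)\oplus(U_1+U_2).
\end{align*}
Let $Y^\circ$ consist of the points $(ts,u_1,\dots,u_4)$ such that $t\ne0$ and the
eight vectors $u_i$, $zu_i$ are linearly independent. It contains
$$
y_0=(s,\,e_1+f_1,\,\dots,\,e_4+f_4).
$$
Suppose that $e_i\in U_k$ and $e_j\in U_l$ with $k<l$. The matrix units
$e_i\mapsto e_j$ and $e_j\mapsto e_i$ of $\fgl(M)$ kill $s$. Modulo $Y$, they send
$y_0$ to the vectors $e_j$ and $-f_j$ in the $i$-th copy of $U$. These vectors span
$U^4$ modulo $Y$. Together with $\fso(U)s+Fs=S^-$, this gives $\fso(U)y_0+Y=X$.

So every class contains a cocycle $c$ with $c_\gamma(\gamma y)=y$ for some
$y\in Y^\circ(F_s)$ and all $\gamma$. Note that $\gamma y$ also lies in
$Y^\circ(F_s)$. Lift $c_\gamma$ to $\Spin(U)\times\SL_2$, and let $g$ be the first
component. Then $g$ preserves the line through $s$. By \eqref{eqMoment} it
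normalizes the line through $z$, and so permutes the eigenspaces $M$ and $M^*$.
Moreover, $g$ carries the planes $\langle u_1,u_2\rangle$ and
$\langle u_3,u_4\rangle$ of $\gamma y$ to those of $y$. At every point of $Y^\circ$
the vectors $u_i$, $zu_i$ with $i\le2$ span $U_1$, and those with $i\le4$ span
$U_1+U_2$. Hence $g$ preserves these two spaces and, being an isometry, every $U_k$.
Its matrix on $U_k$ has one of the forms
$$
\begin{pmatrix}b&0\\0&(b^{\mathsf T})^{-1}\end{pmatrix},\qquad
\begin{pmatrix}0&b\\(b^{\mathsf T})^{-1}&0\end{pmatrix}
$$
with blocks of size $2$, and both have determinant $1$. Thus $g$ acts through
$\prod_k\SO(U_k)$, which means that $c_\gamma\in H'(F_s)$.
\end{proof}

A cocycle with values in $H'$ defines seven quaternion algebras $Q_v$. As an
$H'$-module, the $56$-dimensional representation is a sum of seven triple tensor
products, indexed by the lines of a Fano plane \cite{Ma06}. Twisting these summands
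gives $[Q_u]+[Q_v]+[Q_w]=0$ for each line $\{u,v,w\}$. Twisting Manivel's
decomposition of $\fg$ \cite[Theorem~4]{Ma06} gives the model described in
\cite[\S~4]{Pe}.

\section{Tits construction}

We finish with the application to the question of Tits. Let $r$ be the Rost
invariant, with values in $\HH^3(F,\mathbb Q/\mathbb Z(2))$. We use three general
facts.
\begin{enumerate}
\item[(a)] For a central simple algebra $D$, the class of $\nu\in F^\times$ in
$\HH^1(F,\SL_1(D))$ has Rost invariant $(\nu)\cup[D]$, up to a sign convention that
plays no role here. A homomorphism that becomes the standard inclusion
$\Spin_6\subset\Spin_{12}\subset E_7^{sc}$ over $F_s$ has Rost multiplier $1$, so it
preserves $r$ (\cite[\S~31.B]{KMRT}, \cite{GMS}).
\item[(b)] If $\zeta\in\HH^1(F,{}_\eta E_7^{sc})$ corresponds to
$\xi\in\HH^1(F,E_7^{sc})$ under twisting by $\eta$, then $r(\xi)=r(\eta)+r(\zeta)$
\cite[Lemme~7]{Gi00}.
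\item[(c)] A class of degree $3$ that dies over the function field $K$ of the conic
of a quaternion algebra $Q$ equals $(\lambda)\cup[Q]$ for some
$\lambda\in F^\times$. This is \cite[Satz~5.4]{Ar75}: such a class is killed by $2$,
so it lies in $\HH^3(F,\mathbb Z/2)$ by the Merkurjev--Suslin theorem.
\end{enumerate}

\begin{thm}
Let $D$ be a central simple algebra of degree $4$ and $\mu\in F^\times$. Then
$(\mu)\cup[D]=r(\xi)$ for some $\xi\in\HH^1(F,E_7^{sc})$.
\end{thm}
\begin{proof}
We have $\SL_1(D)=\Spin(\psi)$ for a skew-Hermitian form $\psi$ of rank $3$ over a
quaternion algebra $Q$ with $[Q]=2[D]$ \cite[\S~15.D]{KMRT}. Let $(A,\sigma)$ be
adjoint to the hyperbolic form $\psi\perp-\psi$. Its Clifford components have classes
$0$ and $[Q]$ \cite[8.31, 9.14]{KMRT}, so $(A,\sigma)$ and $Q$ extend to a datum. As
$[A]+[Q]=0$, the class of this datum lifts to some $\eta\in\HH^1(F,\tilde H)$.

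Over $K$ both $Q$ and $(A,\sigma)$ are split. So $\eta_K$ comes from the center of
$\tilde H$, which lies in a split torus, and $\eta_K$ is trivial. By (c), for some
$\lambda$,
$$
r(\eta)=(\lambda)\cup[Q]=(\lambda^2)\cup[D].
$$
Let $\zeta$ be the image of the class of $\mu\lambda^{-2}$ under
$\SL_1(D)\to\Spin(A,\sigma)\to{}_\eta E_7^{sc}$. By (a) and (b), the corresponding
$\xi$ has $r(\xi)=(\mu)\cup[D]$.
\end{proof}

The group twisted by $\xi$ is anisotropic unless $(\mu)\cup[D]$ is a sum of two
symbols in $\HH^3(F,\mathbb Z/2)$ sharing a slot. This last step is unchanged from
\cite{Pe}: it is read off from the Rost invariants of isotropic groups
\cite[Appendix~A]{Ga09}.

\end{document}
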